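\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\P{{\mathbb P}} \def\E{{\mathbb E}}
\def\1{{\bf 1}} \def\e{{\bf e}} \def\sS{{\cal S}} \def\sM{{\cal M}}
\def\eps{\varepsilon} \def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf A global boundary Harnack principle for random walks and its application to persistence in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk in $\R^d$ attracted to a strictly stable law, together with its iterated sums, killed on leaving a cone. We first prove a boundary Harnack principle whose constant does not depend on the scale. We then show that the survival probability is asymptotic to $V(y)b_n$, where $V$ is the unique increasing harmonic function and $b_n$ is regularly varying with the persistence exponent of the limit process, and we prove a conditional invariance principle. When the exponent is less than one, nothing is assumed beyond attraction to a law with full support. As an application, we determine the persistence exponent of integrated random walks in stable domains of attraction and show that the exponents of all iterated sums are universal. We also prove that every non-degenerate centered integrated random walk with finite variance stays positive for $n$ steps with probability asymptotic to $cn^{-1/4}$.
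\end{abstract}

\section{Introduction}

A basic problem in the potential theory of killed random walks is to find the probability of staying in an unbounded set for a long time. Two kinds of answers are known. For a half-line, the Wiener--Hopf factorization gives a complete one: this probability is regularly varying for every walk attracted to a strictly stable law, with the same index as for the limit process \cite{Rog}. For cones, and for integrated walks, there is no such factorization in general, and the known asymptotic results need more than convergence to the limit process. The aim of this paper is to remove these extra assumptions. Let us describe the setting.

Let $X,X_1,X_2,\dots$ be independent and identically distributed in $\R^d$, $d\ge1$, and let $S_n=X_1+\dots+X_n$. Our first condition is the following.

\medskip\noindent
{\bf (H1):} There are $a_n>0$ such that $S_n/a_n$ converges weakly to a law whose support is $\R^d$.

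\medskip\noindent
The limit is then the law of $Z_1$, where $Z$ is a strictly $\alpha$-stable L\'evy process, $0<\alpha\le2$. Let $\nu$ be its L\'evy measure. The sequence $a_n$ is regularly varying with index $1/\alpha$, and we take it non-decreasing.

Let $K=\{x=(\wt x,x_d):x_d>\varphi(\wt x)\}$, where $\varphi$ is Lipschitz and positively homogeneous of degree one. For $d=1$ this means $K=(0,\infty)$. Up to rotation, this class contains all open convex cones other than $\R^d$ and all circular cones of half-angle in $(0,\pi)$. Fix $m\ge1$ and put $E=(\R^d)^m$. Under $\P_y$, $y\in E$, define $Y_n=(Y_n^1,\dots,Y_n^m)$ by
$$
Y_n^1=y^1+S_n,\qquad Y_n^j=y^j+\sum_{i=1}^nY_i^{j-1},\quad 2\le j\le m,
$$
and let
$$
\tau:=\min\{n\ge1:Y_n^m\notin K\},\qquad h_n(y):=\P_y(\tau>n).
$$
The case $m=1$ is a random walk in a cone, and the case $d=1$, $m=2$ is the integrated random walk. The continuous counterpart of $Y$ is given under $\P_z$ by
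$$
\Xi_t^1=z^1+Z_t,\qquad \Xi_t^j=z^j+\int_0^t\Xi_s^{j-1}ds.
$$
Let $T:=\inf\{t\ge0:\Xi^m_t\notin K\}$ and $H_t(z):=\P_z(T>t)$. With $e_d=(0,\dots,0,1)$ and $\e:=(e_d,\dots,e_d)\in E$, the persistence exponent of the limit is
$$
\theta:=\liminf_{t\to\infty}\frac{-\log H_t(\e)}{\log t}.
$$
It depends only on $Z$, $K$ and $m$. Our second condition is

\medskip\noindent
{\bf (H2):} $\E|X|^r<\infty$ for some $r>\alpha\theta$.

\medskip\noindent
When $\theta<1$, {\bf (H2)} follows from {\bf (H1)}. By Proposition \ref{p:theta}, this is the case whenever $d=1$, and whenever $\alpha<2$ and $\nu(K)>0$.

For $m=1$ and centered walks with finite variance, $2\theta$ is the degree $p$ of the positive harmonic function of the cone \cite{BS}. Denisov and Wachtel \cite{DW1,DW3} proved, for a large class of cones, that $h_n(y)\sim cV(y)n^{-p/2}$ if $\E|X|^p<\infty$ when $p>2$, and if $\E|X|^2\log(1+|X|)<\infty$ when $p\le2$. Isotropic stable processes in cones were studied in \cite{BB,BPW}. For walks with $\alpha<2$, Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} treated circular cones and a class of walks in the normal domain of attraction of an isotropic law with $\alpha\ne1$.

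For $d=1$ and $m=2$, Sinai \cite{Sin} found the order $n^{-1/4}$ for the simple walk. Dembo, Ding and Gao \cite{DDG} proved that this order is correct for all centered walks with finite variance. Exact asymptotics were obtained by Vysotsky \cite{Vys} for walks with a special one-sided structure, and by Denisov and Wachtel \cite{DW2} under a moment of order $2+\delta$. Profeta and Simon \cite{PS} computed $\theta$ for all integrated stable processes. For $m\ge3$, Aurzada and Dereich \cite{AD} proved that the exponent is universal among centered walks with exponential moments. We refer to the survey \cite{AS} for these problems. As far as we know, the following questions have remained open.
\begin{description}
\item{(1)} Is the survival probability in a cone regularly varying for a general walk in a stable domain of attraction?
\item{(2)} Does a general integrated walk have the exponent of \cite{PS}? Is the exponent of the higher iterated sums universal without exponential moments?
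\item{(3)} Is finite variance enough for the asymptotics $cn^{-1/4}$?
\end{description}

Our main result, Theorem \ref{t:main}, states that under {\bf (H1)} and {\bf (H2)},
$$
\P_y(\tau>n)=(V(y)+o(1))\,n^{-\theta}\ell(n),\qquad y\in E,
$$
where $\ell$ is slowly varying and $V$ is a non-zero harmonic function. No symmetry, density, lattice structure or rate of convergence is needed. This answers (1) whenever $\nu(K)>0$, and (2) in full; see Corollaries \ref{c:cone} and \ref{c:iter}. Question (3) is answered in Theorem \ref{t:exact}.

The method resembles that of Kim, Song and Vondra\v{c}ek \cite{KSV}, who studied subordinate Brownian motions satisfying only scaling inequalities. They bound the error of an approximate barrier uniformly over all rescalings of the process, and then fix one large ratio of scales at which the error is dominated by a gain. This gives a boundary Harnack principle valid at all scales, and from it sharp estimates in an unbounded set. Here the barrier is $1+|z|^\gamma$. Across a ratio of scales $L$ its error is of order $L^{-\gamma/\alpha}$, while the gain is the probability $L^{-\theta+o(1)}$ of surviving and ending deep inside the cone. We borrow from several sources. Theorem \ref{t:bhp} is akin to Lawler's separation lemma \cite{Law}. The combination of a Lyapunov function with Doeblin's argument is standard for quasi-stationary laws \cite{CV}. Lemma \ref{l:identity} is an exact form of the decomposition used in \cite{DDG}.

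Section 2 collects properties of the rescaled chains and of their limit. The boundary Harnack principle is proved in Section 3 and the main theorem in Section 4. Section 5 contains the applications. We do not identify $\ell$ in general, and we do not treat the critical moment $r=\alpha\theta$. In particular, for $m=1$, $\alpha=2$ and $p\ge2$, the results of \cite{DW3} are sharper for the cones considered there.

Throughout, $c,c_1,c_2,\dots$ denote positive constants that may change from one statement to the next. They may depend on the law of $X$, on $K$ and on $m$. For $z\in E$ we put $|z|=\max_j|z^j|$. We write $\eta(f)$ for $\int f\,d\eta$, and $\Rightarrow$ for weak convergence of finite measures. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. All functions are Borel. The facts we use on regular variation can be found in \cite{BGT}, and those on stable laws in \cite{Sat}.

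\section{The rescaled chains and their limit}

In this section we assume {\bf (H1)}. Let $\Lambda>0$ be a Lipschitz constant of $\varphi$ and $\Gamma:=\{x:x_d>\Lambda|\wt x|\}$. Then $\Gamma\subset K$ and $K+\overline\Gamma\subset K$. For $z,z'\in E$ we write $z\le z'$ if $z'-z\in\overline\Gamma^{\,m}$, and the word \emph{increasing} refers to this order. There is $C_0>0$ such that
\begin{equation}\label{e:order}
-C_0|z|\e\le z\le C_0|z|\e,\qquad z\in E.
\end{equation}
The sets
$$
O:=\{z:z^m\in K\}\qquad\text{and}\qquad G:=\e+\Gamma^m\subset O
$$
are open, their indicators are increasing, and their boundaries have measure zero. Define
$$
\Delta_nz:=(a_nn^{j-1}z^j)_{j\le m},\qquad D_tz:=(t^{1/\alpha+j-1}z^j)_{j\le m}.
$$
For $1\le k\le n$ and $t\ge1$, introduce the kernels
$$
Q_{k,n}f(z):=\E_{\Delta_kz}[f(\Delta_n^{-1}Y_{n-k});\tau>n-k],\qquad
Q_tf(z):=\E_z[f(D_t^{-1}\Xi_{t-1});T>t-1].
$$
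By the Markov property and scaling, $Q_{k,l}Q_{l,n}=Q_{k,n}$, $Q_sQ_t=Q_{st}$ and $H_{st}(D_sz)=H_t(z)$. The paths of $Y$ and $\Xi$ are increasing functions of the starting point. Hence these kernels preserve the class of non-negative increasing functions.

If killing is ignored, $Q_{k,n}(z,\cdot)$ becomes the law of $M_{k,n}z+N_{k,n}$, where $M_{k,n}$ is a deterministic linear map and
\begin{equation}\label{e:noise}
|N_{k,n}|\le\max_{i\le n}|S_i|/a_n .
\end{equation}
As $k\to\infty$ and $n/k\to t$, we have $M_{k,n}\to M_t$, where
\begin{equation}\label{e:M}
(M_tz)^j=t^{-1/\alpha-j+1}\sum_{i\le j}\frac{(t-1)^{j-i}}{(j-i)!}z^i,\qquad\text{so that}\quad |M_tz|\le3t^{-1/\alpha}|z|.
\end{equation}
Finally, put $\chi(x):=x_d-\varphi(\wt x)$, so that $K=\{\chi>0\}$.

\begin{lemma}\label{l:limit}
Let $t>0$.
\begin{itemize}
\item[(a)] Under $\P_z$, $\Xi_t$ has a density bounded by a constant independent of $z$.
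\item[(b)] If $z\in O$ and $U\subset O$ is open and non-empty, then $\P_z(\Xi_t\in U,T>t)>0$.
\item[(c)] The map $z\mapsto\P_z(\Xi_t\in\cdot\,,T>t)$ is continuous on $O$ in total variation.
\item[(d)] If $z\in O$, then $\P_z(\inf_{s\le t}\chi(\Xi^m_s)=0)=0$.
\end{itemize}
\end{lemma}

\pf (a) The characteristic exponent $\psi$ of $Z$ satisfies ${\rm Re}\,\psi(\xi)\ge c|\xi|^\alpha$. The characteristic function of $\Xi_t$ is therefore bounded in modulus by
$$
\exp\Big(-c\int_0^t\Big|\sum_j\frac{s^{j-1}}{(j-1)!}\xi^j\Big|^\alpha ds\Big)\le e^{-c(t)|\xi|^\alpha},
$$
which is integrable.

(b) We first recall why
\begin{equation}\label{e:support}
\P\big(\sup_{s\le t}|Z_s-f(s)|<\delta\big)>0
\end{equation}
for all $\delta>0$ and all continuous $f$ with $f(0)=0$. This is classical for $\alpha=2$, so let $\alpha<2$. By independence of increments we may assume $f(s)=sv$. Write $Z_s=M^\eps_s+J^\eps_s-sv_\eps$, where $M^\eps$ is the compensated sum of the jumps smaller than $\eps$ and $J^\eps$ is the sum of the other jumps.

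Let $\omega$ be the spherical part of $\nu$, let $\bar\omega=\int u\,\omega(du)$, and let $C$ be the convex cone generated by the support of $\omega$. This support spans $\R^d$, so $\bar\omega$ is an interior point of $C$. If $\alpha<1$, then $Z$ is the sum of its jumps, and {\bf (H1)} gives $C=\R^d$. If $\alpha=1$, then $\bar\omega=0$ by strict stability, and again $C=\R^d$. If $\alpha>1$, then $v_\eps=c\eps^{1-\alpha}\bar\omega$.

In all cases, for small $\eps$ we can write $v+v_\eps=\sum_{i=1}^dc_iu_i$ with $c_i\ge0$ and $u_i$ in the support of $\omega$. With positive probability the only jumps of $J^\eps$ in $[0,t]$ are close to $2\eps u_i$ and occur close to the multiples of $2\eps/c_i$. Then $|J_s^\eps-s(v+v_\eps)|\le5d\eps$ on $[0,t]$. Since $M^\eps$ is independent of $J^\eps$ and tends to zero uniformly in probability, \eqref{e:support} follows.

As $K$ is open and connected, there is a smooth curve $g:[0,t]\to K$ such that $(g^{(m-1)},\dots,g',g)$ equals $z$ at time $0$ and lies in $U$ at time $t$. Apply \eqref{e:support} with $f=g^{(m-1)}-z^1$.

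(c) The measure in question differs in total variation by at most $\P_z(T\le\eps)$ from
$$
\int\P_z(\Xi_\eps\in dx)\,\P_x(\Xi_{t-\eps}\in\cdot\,,T>t-\eps).
$$
The latter is continuous in $z$, because changing $z$ only translates the density of $\Xi_\eps$. Moreover, $\P_z(T\le\eps)\to0$ as $\eps\to0$, locally uniformly in $O$.

(d) Adding $re_d$ to $z^m$ adds $r$ to the infimum. So, for each time horizon, the probability vanishes for almost every starting point in $E$. By (a) and the Markov property, $\P_z(\inf_{\eps\le s\le t}\chi(\Xi_s^m)=0)=0$ for every $z$. If $z\in O$, then $\P_z(\inf_{s\le\eps}\chi(\Xi_s^m)\le0)\to0$ as $\eps\to0$. \qed

\begin{lemma}\label{l:conv}
Let $k_i\to\infty$, $n_i/k_i\to t\in(1,\infty)$, and let $\eta_i\Rightarrow\eta$ be finite measures on $E$.
\begin{itemize}
\item[(a)] The sequence $\eta_iQ_{k_i,n_i}$ is tight. Each of its limit points is absolutely continuous and concentrated on $O$.
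\item[(b)] If $\eta$ is concentrated on $O$, then $\eta_iQ_{k_i,n_i}\Rightarrow\eta Q_t$. Moreover, the laws of the rescaled paths, restricted to the event of survival, converge in the Skorokhod space.
\end{itemize}
\end{lemma}

\pf By Skorokhod's theorem \cite{Sko}, $S_{\lfloor k\cdot\rfloor}/a_k$ converges weakly to $Z$. Hence, if $z_i\to z$, then $\Delta_{k_i}^{-1}Y_{\lfloor k_i\cdot\rfloor}$ under $\P_{\Delta_{k_i}z_i}$ converges weakly to $\Xi$ under $\P_z$. Also $\Delta_{n_i}^{-1}\Delta_{k_i}\to D_t^{-1}$.

Thus the measures in (a) are dominated by their analogues without killing, and these converge to an absolutely continuous measure by Lemma \ref{l:limit}(a). The limit points are concentrated on $\overline O$, and $\partial O$ has measure zero. This proves (a).

For (b), note that the rescaled minimum of $\chi(Y^m)$ converges jointly with the path to $\inf_{s\le t-1}\chi(\Xi^m_s)$. By Lemma \ref{l:limit}(d), the assertion holds for point masses at $z_i\to z\in O$. The general case follows from the extended continuous mapping theorem. \qed

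We end this section with conditions under which {\bf (H2)} is automatic. The proof of (b) uses the observation, central in \cite[Section 4]{KSV}, that long jumps give a gain proportional to the mean exit time.

\begin{prop}\label{p:theta}
We have $\theta<1$, and hence {\bf (H2)} holds, in each of the following cases:
\begin{itemize}
\item[(a)] $K$ contains an open half-space with $0$ on its boundary;
\item[(b)] $\alpha<2$ and $\nu(K)>0$.
\end{itemize}
\end{prop}

\pf Let $K'\subset K$ be an open convex cone and $x\in K'$. Let $T'$ be the exit time of $x+Z$ from $K'$ and $g(t):=\P(T'>t)$. Put $z=(x,\dots,x)$. By convexity, $H_t(z)\ge g(t)$. For large $s$ we have $z\le D_s\e$, so $H_t(z)\le H_{t/s}(\e)$. It therefore suffices to find $K'$ and $c>0$ with $g(t)\ge ct^{c-1}$ for $t\ge1$.

(a) Take $K'$ to be the half-space. Then $g(t)\asymp t^{\rho-1}$ for $t\ge1$, where $\rho=\P(Z_1\in K')\in(0,1)$; see \cite[Chapter VIII, Proposition 2]{Ber}.

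(b) Choose $K'$ with $\nu(K')>0$ and put $B_t=t^{1/\alpha}x+K'$. Then $\nu(B_t)=c_1/t$ with $0<c_1<\infty$. Let $\zeta$ be the time of the first jump of $Z$ that belongs to $B_t$, and let $\pi:=\P(\zeta\le t\wedge T')$. The compensation formula gives $\pi=c_1t^{-1}\E[\zeta\wedge T'\wedge t]$. On the event $\{\zeta\le t\wedge T'\}$ we have $x+Z_\zeta\in B_t$. Thus $g(t)\ge g(1)\pi$ by scaling, and $g(1)>0$ by \eqref{e:support}. Consequently,
$$
I(t):=\int_0^tg(s)\,ds=\E[T'\wedge t]\le\E[\zeta\wedge T'\wedge t]+t\pi\le c_2\,t\,g(t).
$$
Hence $I(t)\ge I(1)t^{1/c_2}$ for $t\ge1$, and $g(t)\ge c_2^{-1}I(1)t^{1/c_2-1}$. \qed

\section{Global uniform boundary Harnack principle}

In this section and the next we assume {\bf (H1)} and {\bf (H2)}. We claim that there is $\gamma_1>\alpha\theta$ such that
\begin{equation}\label{e:moment}
\sup_n\E\max_{i\le n}|S_i/a_n|^{\gamma_1}<\infty.
\end{equation}
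Under {\bf (H1)} the moments of $S_n/a_n$ of any order less than $\alpha$ are bounded \cite{dAG}. By Etemadi's maximal inequality, \eqref{e:moment} then holds for every $\gamma_1<\alpha$. This settles the case $\theta<1$. If $\theta\ge1$, then {\bf (H2)} forces $\alpha=2$, $\E X=0$ and $a_n\asymp\sqrt n$. In that case \eqref{e:moment} holds with $\gamma_1=r$, by the inequalities of Doob and Marcinkiewicz--Zygmund.

Fix numbers $\theta'$, $\gamma_0$, $\gamma$ with
$$
\alpha\theta<\alpha\theta'<\gamma_0<\gamma<\gamma_1,
$$
and define
$$
W(z):=1+|z|^\gamma,\qquad q(t):=Q_t\1_G(\e),\qquad \kappa_L:=2\cdot3^\gamma L^{-\gamma/\alpha}.
$$
By Lemma \ref{l:limit}(b), $q(t)>0$ for $t>1$. Since $Q_t\1_G$ is increasing, $q(st)\ge q(s)q(t)$.

The next lemma is the key estimate. It holds for all starting points, however close to the boundary, and uniformly in the scale.

\begin{lemma}\label{l:key}
For every integer $L\ge2$ there are $C_L$ and $k_L$ such that, for $k\ge k_L$ and $Lk\le n\le L^2k$,
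\begin{equation}\label{e:key}
Q_{k,n}W\le\kappa_LW+C_L\,Q_{k,n}\1_G\quad\text{on }E,\qquad\text{and}\qquad Q_{k,n}\1_G(\e)\ge1/C_L.
\end{equation}
\end{lemma}

\pf If $k_i\to\infty$ and $n_i/k_i\to t\in[L,L^2]$, then $Q_{k_i,n_i}\1_G(\e)\to q(t)>0$ by Lemma \ref{l:conv}. This gives the second inequality.

Suppose the first one fails for all choices of the constants. Then there are $k_i\to\infty$, $n_i/k_i\to t\in[L,L^2]$ and $z_i\in E$ such that
\begin{equation}\label{e:contra}
Q_{k_i,n_i}W(z_i)>\kappa_LW(z_i)+i\,Q_{k_i,n_i}\1_G(z_i).
\end{equation}
If $|z_i|\to\infty$ along a subsequence, then \eqref{e:noise}, \eqref{e:M} and \eqref{e:moment} give
$$
\limsup_i Q_{k_i,n_i}W(z_i)/W(z_i)\le3^\gamma L^{-\gamma/\alpha}<\kappa_L
$$
along that subsequence, contrary to \eqref{e:contra}. So we may assume that $z_i$ converges. The left-hand side of \eqref{e:contra} is then bounded, and hence $Q_{k_i,n_i}\1_G(z_i)\to0$.

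Let $l_i=\lfloor\sqrt t\,k_i\rfloor$. By Lemma \ref{l:conv}(a), along a subsequence $Q_{k_i,l_i}(z_i,\cdot)$ converges to a measure $\eta$ on $O$. By Lemma \ref{l:conv}(b), $Q_{k_i,n_i}(z_i,\cdot)\Rightarrow\eta Q_{\sqrt t}$. Since $G$ is open, $\eta Q_{\sqrt t}(G)=0$. Lemma \ref{l:limit}(b) now shows that $\eta=0$. Therefore the total mass of $Q_{k_i,n_i}(z_i,\cdot)$ tends to zero. By \eqref{e:moment} and H\"older's inequality, $Q_{k_i,n_i}W(z_i)\to0$. This contradicts \eqref{e:contra}, because $W\ge1$. \qed

We now choose the ratio of scales so that the gain dominates the error.

\begin{lemma}\label{l:L}
There is an integer $L\ge2$ such that $q(L)>L^{-\theta'}\ge2\kappa_L$.
\end{lemma}

\pf The second inequality holds for all large $L$, since $\theta'<\gamma/\alpha$. By supermultiplicativity it suffices to find one integer $t\ge2$ with $q(t)>t^{-\theta'}$, and to take for $L$ a high power of $t$.

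Suppose there is no such $t$, and fix $L$ with $2\kappa_L\le L^{-\theta'}$. Iterating \eqref{e:key}, we get for $k\ge k_L$
$$
Q_{k,L^jk}1(\e)\le Q_{k,L^jk}W(\e)\le\kappa_L^jW(\e)+C_L\sum_{i=1}^j\kappa_L^{j-i}Q_{k,L^ik}\1_G(\e).
$$
Let $k\to\infty$. By Lemma \ref{l:conv},
$$
H_{L^j-1}(\e)\le\kappa_L^jW(\e)+C_L\sum_{i=1}^j\kappa_L^{j-i}L^{-i\theta'}\le cL^{-j\theta'}.
$$
As $H_t(\e)$ decreases in $t$, this gives $\theta\ge\theta'$, a contradiction. \qed

From now on $L$ is fixed as in Lemma \ref{l:L}, and $\lambda:=L^{-\theta'}$. By Lemma \ref{l:conv} there is $k_0\ge k_L$ such that $Q_{k,Lk}\1_G(\e)\ge\lambda$ for $k\ge k_0$. By monotonicity,
\begin{equation}\label{e:gain}
Q_{k,L^jk}\1_G\ge\lambda^j\quad\text{on }G\cup\{\e\},\qquad k\ge k_0,\ j\ge1.
\end{equation}

A function $f:E\to[0,\infty)$ is called \emph{superharmonic} if $f(y)\ge\E_y[f(Y_1);\tau>1]$ for all $y$, and \emph{harmonic} if equality holds. Let $\sS$ be the class of increasing superharmonic functions that are not identically zero. Note that $h_n\in\sS$ for every $n\ge0$.

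\begin{prop}\label{p:harnack}
There is $c>0$ such that, for all $f\in\sS$, $k\ge k_0$ and $z\in E$,
\begin{equation}\label{e:harnack}
f(\Delta_kz)\le c(1+|z|)^{\gamma_0}f(\Delta_k\e).
\end{equation}
In particular, $f(\Delta_k\e)>0$. Moreover,
\begin{equation}\label{e:harnackH}
H_t(z)\le c(1+|z|)^{\gamma_0}H_t(\e),\qquad z\in O,\ t\ge0.
\end{equation}
\end{prop}

\pf Since $\theta'/\gamma_0<1/\alpha$, Potter's bounds give $a_{L^jk}/a_k\ge c_1L^{j\theta'/\gamma_0}$ for all $k\ge k_0$ and $j\ge0$. Let $j\ge0$ be the least integer with $c_1L^{j\theta'/\gamma_0}\ge C_0|z|$. Then $\lambda^{-j}\le c(1+|z|)^{\gamma_0}$, and $\Delta_kz\le\Delta_{L^jk}\e$ by \eqref{e:order}. Superharmonicity, monotonicity and \eqref{e:gain} yield
$$
f(\Delta_k\e)\ge\lambda^jf(\Delta_{L^jk}\e)\ge\lambda^jf(\Delta_kz).
$$
To get \eqref{e:harnackH}, take $f=h_{\lfloor tk\rfloor}$ and let $k\to\infty$. \qed

For $y\in E$ and $n\ge1$, define
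$$
\sigma_n^y:=\P_y(\Delta_n^{-1}Y_n\in\cdot\,,\tau>n).
$$
Then $\sigma_n^y=\sigma_k^yQ_{k,n}$ for $k\le n$, the total mass of $\sigma^y_n$ is $h_n(y)$, and $\sigma_n^y(W)<\infty$. Let
$$
E_+:=\{y\in E:\sigma_k^y(G)>0\text{ for some }k\ge k_0\}.
$$
Since $\sigma^{R\e}_{k_0}(G)\to1$ as $R\to\infty$, we can fix $R_0>0$ with $y_0:=R_0\e\in E_+$.

\begin{thm}\label{t:bhp}
(a) There is $c>1$ with the following property. For every $y\in E_+$ there is $n(y)$ such that, for all $n\ge n(y)$ and all $f\in\sS$,
\begin{gather}
\sigma_n^y(W)\le c\,\sigma_n^y(G),\qquad h_n(y)\le c\,h_{Ln}(y),\label{e:sep}\\
c^{-1}h_n(y)f(\Delta_n\e)\le\E_y[f(Y_n);\tau>n]\le c\,h_n(y)f(\Delta_n\e).\label{e:bhp}
\end{gather}
(b) If $y\notin E_+$, then $\sigma^y_{L^jk_0}(W)=O(\lambda^j)$. In particular, $h_n(y)=O(n^{-\theta'})$.
\end{thm}

\pf (a) Choose $k\ge k_0$ with $\sigma_k^y(G)>0$, and put $r_j:=\sigma^y_{L^jk}(W)/\sigma^y_{L^jk}(G)$. By \eqref{e:key}, \eqref{e:gain} and Lemma \ref{l:L},
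$$
r_{j+1}\le\frac{\kappa_L}{\lambda}r_j+C_L\le\frac12r_j+C_L.
$$
Hence $r_j\le3C_L$ for large $j$. If $L^{j+1}k\le n\le L^{j+2}k$, the two inequalities in \eqref{e:key} give
$$
\sigma_n^y(W)/\sigma_n^y(G)\le\kappa_LC_Lr_j+C_L.
$$
This proves the first part of \eqref{e:sep}. The second part follows from $h_n(y)\le\sigma_n^y(W)$ and $\lambda\sigma^y_n(G)\le h_{Ln}(y)$.

The middle term in \eqref{e:bhp} is at least $\sigma_n^y(G)f(\Delta_n\e)$. By \eqref{e:harnack} it is at most $c\,\sigma_n^y(W)f(\Delta_n\e)$. Since $\sigma^y_n(G)\le h_n(y)\le\sigma^y_n(W)$, \eqref{e:bhp} follows from \eqref{e:sep}.

(b) In this case \eqref{e:key} gives $\sigma^y_{Lk}(W)\le\kappa_L\sigma_k^y(W)$ for $k\ge k_0$, and $\kappa_L\le\lambda$. \qed

\section{Survival probabilities with explicit decay rate}

We first show that the limit kernel forgets its remote past.

\begin{lemma}\label{l:unique}
Let $(\eta_j)_{j\ge0}$ be finite measures on $O$ such that
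\begin{equation}\label{e:entrance}
\eta_0(O)=1,\qquad\eta_j=\eta_{j+1}Q_L,\qquad\sup_j\eta_j(W)/\eta_j(G)<\infty.
\end{equation}
If $(\eta_j')_{j\ge0}$ is another such sequence, then $\eta_0=\eta_0'$.
\end{lemma}

\pf \emph{Step 1.} For every compact $C\subset O$ there is $c_C>0$ such that, for all finite measures $\zeta,\zeta'$ on $O$,
\begin{equation}\label{e:overlap}
(\zeta Q_L\wedge\zeta'Q_L)(G)\ge c_C\,(\zeta(C)\wedge\zeta'(C)).
\end{equation}
Indeed, let $s=\sqrt L$. By Lemma \ref{l:limit}(c) there is a ball $U\subset O$ around $\e$ such that the total variation of $Q_s(z,\cdot)-Q_s(\e,\cdot)$ is at most $q(s)/4$ for $z\in U$. By Lemma \ref{l:limit}(b) and (c), $c_1:=\inf_{z\in C}Q_s(z,U)>0$. Hence $\zeta Q_L\ge c_1\zeta(C)\vartheta$, where $\vartheta$ is an average of the measures $Q_s(z,\cdot)$, $z\in U$. Similarly $\zeta'Q_L\ge c_1\zeta'(C)\vartheta'$. Since $(\vartheta\wedge\vartheta')(G)\ge q(s)/2$, we get \eqref{e:overlap}.

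\emph{Step 2.} Let $F_j:=H_{L^j-1}$. Then $Q_LF_{j-1}=F_j\le F_{j-1}$ and $\eta_j(F_j)=1$. We show that the probability measures $F_j\,d\eta_j$ are tight in $O$.

Since $F_j$ is increasing, $F_j(\e)\eta_j(G)\le1$. So \eqref{e:harnackH} gives
$$
\int_BF_j\,d\eta_j\le\frac{c}{\eta_j(G)}\int_B(1+|z|)^{\gamma_0}\eta_j(dz),\qquad B\subset O.
$$
The measures $\eta_j/\eta_j(G)$ have bounded moments of order $\gamma>\gamma_0$. They also have uniformly bounded densities. Indeed, by Lemma \ref{l:limit}(a) the density of $\eta_j$ is at most
$$
c\,\eta_{j+1}(O)\le c_2\,\eta_{j+1}(G)\le c_2\,\eta_j(G)/q(L).
$$
Tightness in $O$ follows. The same holds for $\eta'_j$.

\emph{Step 3.} Let $\zeta_j^\pm$ be the positive and negative parts of $\eta_j-\eta_j'$, and put $\delta_j:=\zeta_j^+(F_j)+\zeta_j^-(F_j)\le2$. Then $\zeta_j^\pm(F_j)=\delta_j/2$, and
\begin{equation}\label{e:delta}
\delta_{j-1}=\delta_j-2(\zeta_j^+Q_L\wedge\zeta_j^-Q_L)(F_{j-1}).
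\end{equation}
In particular $\delta_j\ge\delta_0$. Suppose that $\delta_0>0$. We have $\zeta_j^+\le\eta_j$ and $\zeta_j^-\le\eta'_j$. So by Step 2 there is a compact $C\subset O$ with $\zeta_j^\pm(F_j\1_C)\ge\delta_0/4$ for all $j$. By \eqref{e:harnackH}, $\zeta_j^\pm(C)\ge c_3/F_j(\e)$, with $c_3>0$ independent of $j$. On $G$ we have $F_{j-1}\ge F_{j-1}(\e)\ge F_j(\e)$. Therefore \eqref{e:overlap} and \eqref{e:delta} give $\delta_j\ge\delta_{j-1}+2c_Cc_3$ for all $j\ge1$. This is impossible, since $\delta_j\le2$. \qed

\begin{prop}\label{p:yaglom}
There is an absolutely continuous probability measure $\mu$ on $O$, depending only on $Z$, $K$ and $m$, such that $\mu(W)<\infty$, $\mu(G)>0$ and
$$
\mu_n^y:=\sigma_n^y/h_n(y)\Rightarrow\mu,\qquad y\in E_+.
$$
For every $y\in E_+$, the sequence $h_n(y)$ is regularly varying with index $-\theta$.
\end{prop}

\pf Let $n_i\to\infty$ and $n_{i,j}:=\lfloor L^{-j}n_i\rfloor$. For each fixed $j$, \eqref{e:sep} shows that the integrals of $W$ with respect to $\sigma^y_{n_{i,j}}/h_{n_i}(y)$ are bounded for large $i$. Passing to a diagonal subsequence, we may assume that these measures converge to some $\eta_j$ for every $j\ge0$.

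By Lemma \ref{l:conv}(a), each $\eta_j$ is absolutely continuous and concentrated on $O$. By Lemma \ref{l:conv}(b), $\eta_j=\eta_{j+1}Q_L$. Since $\eta_j(\partial G)=0$, \eqref{e:sep} gives $\eta_j(W)\le c\,\eta_j(G)$. Thus \eqref{e:entrance} holds. By Lemma \ref{l:unique}, $\mu:=\eta_0$ depends neither on $y$ nor on the sequence. It does not depend on the walk either, since for two walks attracted to $Z$ we may use the same $\theta',\gamma_0,\gamma$ and $L$.

By Lemma \ref{l:conv}(b), $h_n(y)/h_k(y)\to\mu(H_{t-1})>0$ as $k\to\infty$ and $n/k\to t>1$. Hence $h_n(y)$ is regularly varying with some index $-\wt\theta$, and $\mu(H_{t-1})=t^{-\wt\theta}$. By monotonicity and \eqref{e:harnackH}, $\mu(H_{t-1})\asymp H_{t-1}(\e)$. So $\wt\theta=\theta$. \qed

Regular variation alone does not give the convergence of $h_n(y)/h_n(y_0)$, because the errors at successive scales need not be summable. For this we need the following sharp form of \eqref{e:bhp}.

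\begin{lemma}\label{l:sharp}
Let $y\in E_+$. As $k\to\infty$, uniformly in $f\in\sS$,
\begin{equation}\label{e:sharp}
\E_y[f(Y_k);\tau>k]=(1+o(1))\,h_k(y)\int f(\Delta_kz)\,\mu(dz).
\end{equation}
\end{lemma}

\pf Let $\sM$ be the class of increasing functions $g$ with $0\le g(z)\le(1+|z|)^{\gamma_0}$. By \eqref{e:harnack}, $f(\Delta_k\cdot)/f(\Delta_k\e)$ lies in a fixed multiple of $\sM$. Its $\mu$-integral is at least $\mu(G)$. So it suffices to show that $\mu_k^y(g)-\mu(g)\to0$ uniformly in $g\in\sM$.

Take random variables $\xi_k\to\xi$ almost surely, with laws $\mu_k^y$ and $\mu$. Let $\eps\in(0,1)$. On the event $\{C_0|\xi_k-\xi|\le\eps\}$, \eqref{e:order} gives
$$
|g(\xi_k)-g(\xi)|\le g(\xi+\eps\e)-g(\xi-\eps\e).
$$
By \eqref{e:sep} and H\"older's inequality, the complementary event contributes $o(1)$ to the expectation, uniformly in $g$. If $u$ is the density of $\mu$, then
$$
\E[g(\xi+\eps\e)-g(\xi-\eps\e)]\le\int(1+|z|)^{\gamma_0}|u(z-\eps\e)-u(z+\eps\e)|\,dz.
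$$
The right-hand side does not depend on $g$ and tends to zero with $\eps$. \qed

We can now prove the main result.

\begin{thm}\label{t:main}
Assume {\bf (H1)} and {\bf (H2)}, and let $b_n:=h_n(y_0)$. Then $b_n$ is regularly varying with index $-\theta$, and the following hold.
\begin{itemize}
\item[(a)] For every $y\in E$ the limit $V(y):=\lim_n\P_y(\tau>n)/b_n$ exists and is finite. It is positive if and only if $\P_y(Y_n\ge y_0,\tau>n)>0$ for some $n\ge0$.
\item[(b)] There are $c>1$ and $k_1$ such that
$$
c^{-1}\frac{b_{n+k}}{b_k}\le h_n(\Delta_k\e)\le c\,\frac{b_{n+k}}{b_k},\qquad k\ge k_1,\ n\ge0.
$$
In particular, $V(\Delta_k\e)\asymp1/b_k$ for $k\ge k_1$.
\item[(c)] $V$ is increasing and harmonic. Every non-negative increasing harmonic function is a constant multiple of $V$.
\item[(d)] If $V(y)>0$, then the law of $(Y^1_{\lfloor ns\rfloor}/a_n)_{0\le s\le1}$ under $\P_y(\,\cdot\,|\,\tau>n)$ converges weakly in the Skorokhod space. The limit depends only on $Z$, $K$ and $m$.
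\end{itemize}
\end{thm}

\pf Regular variation was proved in Proposition \ref{p:yaglom}. Part (b) is \eqref{e:bhp} with $y=y_0$, with time $k$ and with $f=h_n$.

Let $y\in E_+$. Apply \eqref{e:sharp} with $f=h_n$, at $y$ and at $y_0$. As $k\to\infty$,
$$
\frac{h_{n+k}(y)}{b_{n+k}}=(1+o(1))\frac{h_k(y)}{b_k}\qquad\text{uniformly in }n\ge0.
$$
Thus $\log(h_k(y)/b_k)$ is a Cauchy sequence, and $V(y)$ exists in $(0,\infty)$. If $y\notin E_+$, then $V(y)=0$ by Theorem \ref{t:bhp}(b), since $\theta'>\theta$.

Clearly $V$ is increasing. By (b) and \eqref{e:harnack}, $h_n(y)\le c(1+|y|)^{\gamma_0}b_n$ for all $y$ and $n$. Divide the identity $h_{n+1}(y)=\E_y[h_n(Y_1);\tau>1]$ by $b_n$. Since $b_{n+1}/b_n\to1$ and $\E|X|^{\gamma_0}<\infty$, dominated convergence shows that $V$ is harmonic. It follows that $V(y)\ge\P_y(Y_n\ge y_0,\tau>n)$. Conversely, if $V(y)>0$, then $y\in E_+$. In that case $\sigma_n^y(G)>0$ and $\Delta_n\e\ge y_0$ for all large $n$. This completes the proof of (a).

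Let $f\in\sS$ be harmonic. Then the left-hand side of \eqref{e:sharp} equals $f(y)$, and so $f(y)=f(y_0)V(y)$ for $y\in E_+$. For $y\notin E_+$, \eqref{e:harnack} and \eqref{e:bhp} give, for large $k$,
$$
f(y)\le c\,\sigma_k^y(W)f(\Delta_k\e)\le c_1\sigma_k^y(W)f(y_0)/b_k.
$$
By Theorem \ref{t:bhp}(b) this tends to zero along $k=L^jk_0$. This proves (c).

To prove (d), fix $\eps\in(0,1)$ and let $k=\lfloor\eps n\rfloor$. By the Markov property at time $k$, Proposition \ref{p:yaglom} and Lemma \ref{l:conv}(b), the conditional law of $(Y^1_{\lfloor ns\rfloor\vee k}/a_n)_{s\le1}$ converges. Its limit depends only on $\eps$, $Z$, $K$ and $m$.

It remains to control the path before time $k$. By the Markov property, \eqref{e:moment} and \eqref{e:sep}, for all $j\ge0$,
$$
\E_y\Big[\max_{2^j\le i\le2^{j+1}}|Y^1_i|^\gamma;\,\tau>2^j\Big]\le c\,a_{2^j}^\gamma\,\sigma^y_{2^j}(W)\le c(y)\,a_{2^j}^\gamma b_{2^j}.
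$$
The sequence $a_n^\gamma b_n$ is regularly varying with index $\gamma/\alpha-\theta>0$. Summing over $2^j\le k$ and using Markov's inequality, we get
$$
\limsup_{n\to\infty}\P_y\Big(\max_{i\le k}|Y_i^1|>\delta a_n\,\Big|\,\tau>n\Big)\le c(y)\,\delta^{-\gamma}\eps^{\gamma/\alpha-\theta},\qquad\delta>0.
$$
Hence the laws in (d) form a Cauchy sequence in the Prokhorov metric. Their limit is the limit, as $\eps\to0$, of the laws found above. \qed

\begin{remark}{\rm
The threshold $\alpha\theta$ in {\bf (H2)} cannot be lowered. Let $m=1$, let $X$ be rotationally invariant, and let $y\in\Gamma$. For large $n$,
$$
h_{n+1}(y)\ge\P(X\in a_ne_d+\Gamma)\,h_n(a_ne_d)\ge c_1\P(|X|>c_2a_n).
$$
So $h_n(y)=n^{-\theta+o(1)}$ forces $\E|X|^r<\infty$ for all $r<\alpha\theta$.}
\end{remark}

\section{Applications to cones and iterated sums}

Let $m=1$ and $\alpha=2$. Then $\theta=p/2$, where $p$ is the degree of homogeneity of the positive function in $K$ that vanishes on $\partial K$ and is harmonic for $Z$; see \cite{BS}. Together with Proposition \ref{p:theta}, this gives the following.

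\begin{corollary}\label{c:cone}
Let $m=1$ and assume {\bf (H1)}. Suppose that either $\alpha<2$ and $\nu(K)>0$, or $\alpha=2$ and $p<2$. Then all conclusions of Theorem \ref{t:main} hold.
\end{corollary}

The first case includes all walks attracted to an isotropic stable law with $\alpha<2$, in every cone of our class. The second includes walks with infinite variance.

In the rest of the paper $d=1$ and $\rho:=\P(Z_1>0)$. Let $S^{(m)}_n$ be the value of $Y_n^m$ when $y=0$. Profeta and Simon \cite{PS} proved that, for $m=2$ and $0<\rho<1$,
\begin{equation}\label{e:PS}
H_t(\e)=t^{-\theta+o(1)},\qquad\theta=\frac{1-\rho}{1+\alpha\rho}.
\end{equation}
(They consider staying negative, so that $\rho$ and $1-\rho$ are interchanged in their formula.)

\begin{corollary}\label{c:iter}
Let $d=1$, $m\ge1$, and assume {\bf (H1)}. Then all conclusions of Theorem \ref{t:main} hold, and
$$
\P\big(S^{(m)}_1>0,\dots,S_n^{(m)}>0\big)=n^{-\theta}\ell(n)
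$$
with $\ell$ slowly varying. The exponent $\theta$ depends only on $m$, $\alpha$ and $\rho$. For $m=2$ it is given by \eqref{e:PS}.
\end{corollary}

\pf Proposition \ref{p:theta}(a) gives {\bf (H2)}. By {\bf (H1)}, $\P(X>\eps)>0$ for some $\eps>0$. On the event $\{X_1,\dots,X_n>\eps\}$ the chain started at $0$ survives and satisfies $Y_n\ge n\eps\e$. Hence $V(0)>0$. Finally, $\alpha$ and $\rho$ determine $Z$ up to a positive multiple, which does not affect $\theta$. \qed

From now on $m=2$. We identify $\ell$ by combining Theorem \ref{t:main} with an exact identity. Put $U_0=0$, $U_n=S_n^{(2)}$ and
$$
R_n:=\max_{0\le i\le n}\frac{-U_i}{i+1}\ge0.
$$
Note that $\P(R_n<s)=h_n(s\e)$ for $s>0$.

\begin{lemma}\label{l:identity}
If $\E|X|<\infty$ and $\E X=0$, then for every $N\ge0$,
\begin{equation}\label{e:identity}
\sum_{k+l=N}\E\int_0^{X^+}h_k(s\e)\,h_l((X-s)\e)\,ds=2\,\E R_{N+1}.
\end{equation}
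\end{lemma}

\pf Let $n=N+2$, and define
$$
t_k^+:=\min_{k<j\le n}\frac{U_j-U_k}{j-k}\quad(0\le k<n),\qquad t_k^-:=\max_{0\le j<k}\frac{U_k-U_j}{k-j}\quad(0<k\le n).
$$
For all but finitely many real $t$, the function $j\mapsto U_j-tj$ has a unique minimizer in $\{0,\dots,n\}$. The minimizer is $0$ if $t<t_0^+$, and it is $n$ if $t>t_n^-$. It is $k\in\{1,\dots,n-1\}$ exactly when $t_k^-<t<t_k^+$. Since $t_0^+\le U_n/n\le t_n^-$, we obtain
\begin{equation}\label{e:slopes}
\sum_{k=1}^{n-1}(t_k^+-t_k^-)^+=t_n^--t_0^+.
\end{equation}
By the definition of $U$,
$$
t_k^+=S_{k+1}-R'_{n-k-1},\qquad t_k^-=S_k+R''_{k-1},
$$
where $R'$ is built like $R$ from $X_{k+2},X_{k+3},\dots$, and $R''$ from $X_k,X_{k-1},\dots$. So the right-hand side of \eqref{e:slopes} has mean $2\E R_{n-1}$. The $k$-th term on the left equals
$$
(X_{k+1}-R''_{k-1}-R'_{n-k-1})^+=\int_0^{X_{k+1}^+}\1\{R''_{k-1}<s\}\,\1\{R'_{n-k-1}<X_{k+1}-s\}\,ds.
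$$
The three random variables in this expression are independent. Taking expectations gives \eqref{e:identity}. \qed

\begin{thm}\label{t:exact}
Let $d=1$ and $m=2$.
\begin{itemize}
\item[(a)] If $\E X=0$ and $0<\E X^2<\infty$, then there is $c\in(0,\infty)$ such that
$$
\P\big(S^{(2)}_1>0,\dots,S^{(2)}_n>0\big)\sim c\,n^{-1/4}.
$$
\item[(b)] If {\bf (H1)} holds with $1<\alpha\le2$, and $\E(X^+)^r<\infty$ for some $r>\alpha$, then the same probability is asymptotic to $c\sqrt{a_n/n}$ for some $c\in(0,\infty)$.
\end{itemize}
In both cases $h_n(y)/h_n(0)\to V(y)/V(0)$ for every $y\in\R^2$.
\end{thm}

\pf In case (a), {\bf (H1)} holds with $\alpha=2$ and $a_n=\sqrt n$. In case (b), $\E X=0$ and $Z$ has no positive jumps. Thus $\rho=1/\alpha$ in both cases, and $\theta=(\alpha-1)/(2\alpha)$ by \eqref{e:PS}. The last assertion follows from Corollary \ref{c:iter}.

For $s\ge0$, let $j(s)$ be the least integer $j\ge k_1$ with $a_j\ge s$, and put $w(s):=1/b_{j(s)}$. The function $w$ is non-decreasing. Since $s\e\le\Delta_{j(s)}\e$, Theorem \ref{t:main}(b) gives
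\begin{equation}\label{e:dom}
h_k(s\e)\le c_1b_k\,w(s),\qquad k\ge0,\ s\ge0.
\end{equation}
We claim that
\begin{equation}\label{e:int}
\E[X^+w(X^+)^2]<\infty.
\end{equation}
In case (b), $w$ is regularly varying with index $\alpha\theta=(\alpha-1)/2$, and \eqref{e:int} follows from $r>\alpha$. In case (a) we use the theorem of \cite{DDG} that $h_n(0)\asymp n^{-1/4}$ for every non-degenerate centered walk with finite variance. It gives $w(s)\le c(1+s)^{1/2}$, so \eqref{e:int} follows from $\E X^2<\infty$.

By \eqref{e:dom} and \eqref{e:int}, the term with indices $k,l$ in \eqref{e:identity} is at most $c_2b_kb_l$. By Theorem \ref{t:main}(a) and dominated convergence, it equals $(A+o(1))b_kb_l$ as $k\wedge l\to\infty$, where
$$
A:=\E\int_0^{X^+}V(s\e)V((X-s)\e)\,ds<\infty.
$$
Here $A>0$, because $V(s\e)\ge V(0)>0$. Since $b_n$ is regularly varying with index $-\theta>-1$, the left-hand side of \eqref{e:identity} is asymptotic to
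$$
A\,Nb_N^2\int_0^1t^{-\theta}(1-t)^{-\theta}dt.
$$

For the right-hand side, note that $R_N\le\max_{i\le N}|S_i|$ and that \eqref{e:moment} holds with some $\gamma_1>1$. So the invariance principle gives
$$
\frac{\E R_{N+1}}{a_N}\longrightarrow\E\sup_{0<t\le1}\Big(-\frac1t\int_0^tZ_s\,ds\Big)\in(0,\infty).
$$
Comparing the two sides, we see that $Nb_N^2/a_N$ converges to a positive finite limit. Since $h_N(0)\sim V(0)b_N$, both (a) and (b) follow. \qed

\end{document}
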